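# The negative binomial Indian buffet law as a Taylor coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heaukulani and Roy found the probability mass function of the combinatorial structure of $n$ negative binomial processes that share a beta process base measure. We obtain their formula, for all parameter values, as a Taylor coefficient of a single exponential. The proof takes about a page. Beyond elementary analysis, it uses only the definition of a Poisson process and Euler's beta integral. The same computation yields their buffet rule and their finite construction of the beta negative binomial process.

## 1. The theorem

Let $c,r>0$. Let $\mu$ be a non-atomic measure on a Polish space $\Omega$, with total mass $T\in(0,\infty)$. Let $\Pi=\sum_j\delta_{(\gamma_j,b_j)}$ be a Poisson process on $\Omega\times(0,1)$ with mean measure

$$\nu(ds,dp)=c\,p^{-1}(1-p)^{c-1}\,dp\,\mu(ds).$$

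This means that the counts $\Pi(A)$ in disjoint sets are independent Poisson variables with means $\nu(A)$. The random measure $\sum_j b_j\delta_{\gamma_j}$ is the beta process.

As in the set-up of [HR], the locations $\gamma_j$ are almost surely distinct. To check this, fix $\delta>0$ and cut $\Omega\times(\delta,1)$, which has finite measure $C$, into $N$ strips $A_i\times(\delta,1)$ of equal measure. The chance that some strip contains two points is at most $N(C/N)^2\to0$.

Given $\Pi$, let the variables $\zeta_{ij}$ be independent, with negative binomial laws

$$\mathbb P(\zeta_{ij}=x\mid\Pi)=\frac{(r)_x}{x!}\,b_j^x(1-b_j)^r,\qquad x\in\mathbb Z_+,$$

where $(r)_x=r(r+1)\cdots(r+x-1)$. Put $X_i=\sum_j\zeta_{ij}\delta_{\gamma_j}$.

Fix $n\ge1$. The *history* of atom $j$ is $H_j=(\zeta_{1j},\dots,\zeta_{nj})$. The *combinatorial structure* of $X_1,\dots,X_n$ is the family $M=(M_h)$ of counts

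$$M_h=\#\{j:H_j=h\},\qquad h\in\mathcal H_n:=\mathbb Z_+^n\setminus\{0\}.$$

Write $\psi=\Gamma'/\Gamma$, and recall Euler's integral

$$\mathrm B(x,y)=\int_0^1p^{x-1}(1-p)^{y-1}\,dp=\frac{\Gamma(x)\Gamma(y)}{\Gamma(x+y)},\qquad x,y>0.$$

Set

$$R=nr,\qquad |h|=\sum_{i=1}^nh_i,\qquad a_h=\prod_{i=1}^n\frac{(r)_{h_i}}{h_i!},$$

$$\lambda_h=cT\,a_h\,\mathrm B(|h|,c+R),\qquad \Lambda=cT\,[\psi(c+R)-\psi(c)].$$

**Theorem** (Heaukulani and Roy [HR, Theorem 1.2]). *Almost surely $\sum_hM_h<\infty$. For every family $m=(m_h)_{h\in\mathcal H_n}$ of non-negative integers with finite sum,*

$$\mathbb P(M=m)=e^{-\Lambda}\prod_{h\in\mathcal H_n}\frac{\lambda_h^{m_h}}{m_h!}.\tag{1}$$

Written out, the right side of (1) is the expression in [HR]:

$$\frac{(cT)^{\sum_hm_h}}{\prod_hm_h!}\;e^{-cT[\psi(c+nr)-\psi(c)]}\prod_h\left[\frac{\Gamma(|h|)\,\Gamma(c+nr)}{\Gamma(c+nr+|h|)}\prod_{i=1}^n\frac{(r)_{h_i}}{h_i!}\right]^{m_h}.$$

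## 2. Earlier proofs, and what is new

The following routes to (1), or to an equivalent description of the law, are known.

- **Conjugacy and induction.** Heaukulani and Roy [HR] identify the law of $X_1$ through Laplace functionals. They apply the posterior theorem of Hjort and Kim to find the law of $X_{n+1}$ given the past, and then induct on $n$ through products of multinomial laws. Broderick, Wilson and Jordan [BWJ] obtain posteriors and sequential marginal laws for general completely random measures, using marking and thinning.

- **Palm calculus.** Zhou, Madrid Padilla and Scott [ZMS] use the Palm formula and a count of column orderings, and allow $r$ to depend on the row. James [J] treats general Lévy measures and score distributions, using an exponential change of measure and a moment-measure disintegration.

- **Vector-valued marking.** The shortest route I know regards the whole history as a Poisson mark. This is the viewpoint of James's multivariate buffet processes [J, Section 5], and it is explicit in James, Lee and Pandey [JLP, Section 2.2]. It gives (1) in three stages.
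  1. The marking theorem shows that the triples $(\gamma_j,b_j,H_j)$ form a Poisson process. Its standard proof [K, Section 5.2] combines conditioning, the exponential formula, and the uniqueness theorem for Laplace functionals.
  2. One converts that process into a mass function, either by a multinomial count for a Poisson number of independent columns or by an infinite product of Poisson probabilities.
  3. One evaluates Euler's beta integral and Gauss's digamma integral.

**What is new** is the proof in Section 3, which I have not found in the literature. Its starting point is that the probability in (1) is a coefficient of an ordinary power series in finitely many variables. That series can be computed outright, so no conditional law or auxiliary point process has to be identified.

The proof uses no posterior, Palm distribution, induction or enumeration. Of the marking route it keeps only the conditioning, the exponential formula and Euler's integral. A comparison of Taylor coefficients replaces both the uniqueness theorem and stage 2, and one integral produces both $\Lambda$ and the $\lambda_h$. The exponential formula is proved below from the definition. The saving is large against the first two routes and smaller against the third.

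The tools themselves are classical. The exponential formula and the conditioning step are in Kingman [K]. Reading probabilities from a generating functional is the idea of the Janossy expansion [DV, Chapter 5]. The regularising factor $p^\varepsilon$ echoes the finite beta approximation of Griffiths and Ghahramani [GG].

## 3. The proof

Throughout, $0^0=1$.

**Lemma** (exponential formula). *Let $\Pi=\sum_j\delta_{x_j}$ be a Poisson process with mean measure $\nu$. Let $g$ be measurable, with $0\le g\le1$ and $\int(1-g)\,d\nu<\infty$. Then*

$$\mathbb E\prod_jg(x_j)=\exp\Big(-\int(1-g)\,d\nu\Big).$$

*Proof.* Suppose first that $g$ takes finitely many values. The sets $A_v=\{g=v\}$ with $v<1$ are disjoint and have finite measure. Hence the left side is

$$\prod_{v<1}\mathbb E\,v^{\Pi(A_v)}=\prod_{v<1}e^{-(1-v)\nu(A_v)},$$

as required.

In general, apply this to $g_k=2^{-k}\lceil2^kg\rceil\downarrow g$. A product of numbers in $[0,1]$ is the infimum of its partial products, and infima commute. So $\prod_jg_k(x_j)\downarrow\prod_jg(x_j)$. Let $k\to\infty$, using bounded convergence on the left and monotone convergence on the right. ∎

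**Proof of the Theorem.** Let $F\subset\mathcal H_n$ be a finite set containing the support of $m$. Give each history $h\in F$ a variable weight $z_h\in[0,1)$. Give the zero history the weight $z_0=1$, and give every other history the weight $z_h=0$.

The product $\prod_jz_{H_j}$ equals $\prod_{h\in F}z_h^{M_h}$ if $M$ is finite and supported in $F$, and it vanishes otherwise. Therefore

$$G(z):=\mathbb E\prod_jz_{H_j}=\sum_{k\in\mathbb Z_+^F}\mathbb P(M=k)\prod_{h\in F}z_h^{k_h},\tag{2}$$

where $k$ is extended by zero outside $F$.

*Step 1: condition on $\Pi$.* The histories are then independent, and an atom with $b_j=p$ has history $h$ with probability $a_hp^{|h|}(1-p)^R$. Its mean weight is

$$g(p)=(1-p)^R\Big(1+\sum_{h\in F}z_ha_hp^{|h|}\Big)\in[0,1].$$

By independence and bounded convergence, $G(z)=\mathbb E\prod_jg(b_j)$.

*Step 2: integrate.* For $\varepsilon>0$, Euler's integral gives

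$$\int p^\varepsilon(1-g)\,d\nu=cT\Big[\mathrm B(\varepsilon,c)-\mathrm B(\varepsilon,c+R)-\sum_{h\in F}z_ha_h\,\mathrm B(|h|+\varepsilon,c+R)\Big].$$

By the definition of $\psi$, as $\varepsilon\downarrow0$,

$$\mathrm B(\varepsilon,x)=\frac{\Gamma(1+\varepsilon)}{\varepsilon}\cdot\frac{\Gamma(x)}{\Gamma(x+\varepsilon)}=\frac{\Gamma(1+\varepsilon)}{\varepsilon}-\psi(x)+o(1).$$

The two poles cancel. Monotone convergence on the left yields

$$\int(1-g)\,d\nu=\Lambda-\sum_{h\in F}\lambda_hz_h.\tag{3}$$

*Step 3: read off the coefficient.* By the Lemma,

$$G(z)=\exp\Big(-\Lambda+\sum_{h\in F}\lambda_hz_h\Big),\qquad z\in[0,1)^F.$$

The coefficient of $\prod_{h\in F}z_h^{m_h}$ on the right is $e^{-\Lambda}\prod_h\lambda_h^{m_h}/m_h!$. By (2), the coefficient on the left is $\mathbb P(M=m)$. This proves (1).

Finally, $\nu$ is the mean measure of $\Pi$, so (3) with $F=\varnothing$ gives

$$\mathbb E\sum_hM_h=\mathbb E\sum_j\big(1-(1-b_j)^R\big)=\int\big(1-(1-p)^R\big)\,d\nu=\Lambda<\infty.\tag{4}$$

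Hence $\sum_hM_h<\infty$ almost surely. ∎

## 4. The companion results

The proof of the Theorem is complete. This section recovers the other distributional results of [HR], again without conjugacy.

### 4.1 Immediate consequences

**Independence.** We have $\sum_{h\ne0}a_hp^{|h|}(1-p)^R=1-(1-p)^R$. Integrating against $\nu$ and using (4) gives

$$\sum_{h\in\mathcal H_n}a_h\,\mathrm B(|h|,c+nr)=\psi(c+nr)-\psi(c),\tag{5}$$

that is, $\sum_h\lambda_h=\Lambda$. So (1) says that the $M_h$ are independent Poisson variables with means $\lambda_h$.

**Exchangeability** [HR, Theorem 1.3]. Permuting the coordinates of $h$ leaves $\lambda_h$ unchanged. It therefore leaves the law of $M$ unchanged.

**The count matrix** [HR, Theorem 5.1]. List the non-zero histories, in uniformly random order, as the columns of a matrix $W$. A structure $m$ with $\sum_hm_h=k$ has $k!/\prod_hm_h!$ equally likely listings. So $W$ has prescribed columns $h^{(1)},\dots,h^{(k)}$ with probability $e^{-\Lambda}\lambda_{h^{(1)}}\cdots\lambda_{h^{(k)}}/k!$.

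### 4.2 The buffet rule and the finite construction

Now allow $c=c(s)$ to be any positive measurable function on $\Omega$. The beta negative binomial and digamma mass functions are

$$\mathrm{BNB}(x;r,\alpha,\theta)=\frac{(r)_x}{x!}\,\frac{\mathrm B(\alpha+x,\theta+r)}{\mathrm B(\alpha,\theta)},\qquad x\ge0,$$

$$\mathrm{Dig}(x;r,\theta)=\frac1{\psi(\theta+r)-\psi(\theta)}\,\frac{(r)_x}{x\,(\theta+r)_x},\qquad x\ge1.$$

The first is a $\mathrm{beta}(\alpha,\theta)$ mixture of negative binomial laws. The second, due to Sibuya [S], sums to one by (5) with $n=1$ and $c=\theta$, because $\mathrm B(x,y)=(x-1)!/(y)_x$ for integers $x\ge1$.

**Proposition.** *Let $n\ge0$, and put $\theta(s)=c(s)+nr$ and $D(s)=\psi(\theta(s)+r)-\psi(\theta(s))$. Given $X_1,\dots,X_n$, the measure $X_{n+1}$ has the law produced by the following independent choices.*

*(a) Each existing atom $s$, with history $h\in\mathcal H_n$, receives a $\mathrm{BNB}(r,|h|,\theta(s))$ mass.*

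*(b) New atoms appear at the points of a Poisson process with mean measure $c(s)D(s)\,\mu(ds)$. A new atom at $s$ receives a $\mathrm{Dig}(r,\theta(s))$ mass.*

Because this statement involves locations, we use one standard fact that Section 3 did not need. The law of a point process $\sum_j\delta_{y_j}$ is determined by its generating functional $f\mapsto\mathbb E\prod_jf(y_j)$, where $f$ ranges over measurable functions into $[0,1]$ [LP, Proposition 2.10].

*Proof.* The point process $\xi_n=\sum_{j:H_j\ne0}\delta_{(\gamma_j,H_j)}$ on $\Omega\times\mathcal H_n$ encodes $X_1,\dots,X_n$. For $h\in\mathcal H_n$, put

$$w_h(s)=c(s)\,a_h\,\mathrm B(|h|,c(s)+nr).$$

For $t>0$ we have $\min(1,t)\,p\le1-(1-p)^t\le\max(1,t)\,p$. Integrating as in (4) gives

$$\min(1,t)\le c\,[\psi(c+t)-\psi(c)]\le\max(1,t).\tag{6}$$

By (5) and (6), all the integrals below are finite.

Let $f:\Omega\times\mathcal H_n\to[0,1]$ be measurable. Repeat Step 1 with the weights $f(s,h)$, taking $f(s,0)=1$. The mean weight $g$ now satisfies

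$$1-g(s,p)=\sum_{h\ne0}(1-f(s,h))\,a_hp^{|h|}(1-p)^{nr}.$$

By the Lemma and Euler's integral, $\xi_n$ has generating functional

$$\Phi_n(f)=\exp\Big(-\int\sum_{h\in\mathcal H_n}(1-f(s,h))\,w_h(s)\,\mu(ds)\Big).\tag{7}$$

For $n=0$, the process is empty and $\Phi_0=1$.

Write $(h,x)$ for the history $h$ with $x$ appended. Directly from the definitions,

$$w_{(h,x)}=w_h\,\mathrm{BNB}(x;r,|h|,\theta)\quad(h\ne0),\qquad w_{(0,x)}=cD\,\mathrm{Dig}(x;r,\theta)\quad(x\ge1).\tag{8}$$

Apply rules (a) and (b) to $\xi_n$, and call the resulting process on $\Omega\times\mathcal H_{n+1}$ $\xi'$. For measurable $f:\Omega\times\mathcal H_{n+1}\to[0,1]$, define

$$f_{\rm old}(s,h)=\sum_{x\ge0}\mathrm{BNB}(x;r,|h|,\theta(s))\,f(s,(h,x)),$$

$$f_{\rm new}(s)=\sum_{x\ge1}\mathrm{Dig}(x;r,\theta(s))\,f(s,(0,x)).$$

Average over the new masses, and apply the Lemma to the new locations. The generating functional of $\xi'$ at $f$ is then

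$$\Phi_n(f_{\rm old})\,\exp\Big(-\int(1-f_{\rm new})\,cD\,d\mu\Big).$$

By (7) and (8), this equals $\Phi_{n+1}(f)$. So $\xi'$ has the law of $\xi_{n+1}$. The rules therefore produce the correct joint law of $X_1,\dots,X_{n+1}$, and hence the correct conditional law. ∎

For constant $c$, the Proposition is the negative binomial Indian buffet process of [HR]. Its case $n=0$ is their finite construction [HR, Theorem 1.1].

For variable $c$, the case $n=0$ is the ordinary component of [HR, Theorem 3.1]. By (6), the finite-intensity hypothesis there is equivalent to $\mu(\Omega)<\infty$. That theorem also allows fixed atoms, whose beta weights are independent of one another and of $\Pi$. Their counts are independent beta mixtures of negative binomial variables, and so are beta negative binomial by definition. This gives that theorem in full.
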